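# Bauer simplices, property (T) and irregular Toeplitz subshifts for residually finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a countably infinite residually finite group and $\overleftarrow G$ a totally disconnected metric compactification of $G$. We realize every metrizable Bauer simplex as the set of invariant measures of an irregular Toeplitz subshift of $\{0,1\}^G$ over $\overleftarrow G$ whose ergodic measures are all isomorphic to the Haar measure through the factor map. These are the only simplices so realized if and only if $\overleftarrow G$ is strongly ergodic. We also determine which simplices occur for arbitrary minimal almost 1-1 extensions of $\overleftarrow G$: exactly the Bauer simplices if $G$ has property (T), and all metrizable Choquet simplices otherwise.

## 1. Introduction

Toeplitz subshifts go back to [JK69]. They are the minimal symbolic almost 1-1 extensions of odometers ([DL98], [CP08]). A regular one has a single invariant measure, isomorphic to the Haar measure of the odometer. Irregular ones are more flexible. For $G=\mathbb Z$, Williams [Wi84] prescribed the number of ergodic measures, Downarowicz [Do91] realized every metrizable Choquet simplex, and Downarowicz and Kasjan [DK15] gave an irregular example isomorphic to its odometer.

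For amenable residually finite groups, Cortez and Petite [CP14] realized every metrizable Choquet simplex. More recently, Cortez, Drewlo, Gómez and Jäger [CDGJ25] obtained binary Toeplitz subshifts with exactly $k$ ergodic measures, all isomorphic to the Haar measure, together with control of the fibres.

Less is known without amenability. Gómez [Go23, Theorem 1.1] constructed an irregular binary Toeplitz subshift that is a topo-isomorphic extension of $\overleftarrow G$, and so is uniquely ergodic. Cecchi-Bernales, Cortez and Gómez [CCG23] constructed subshifts on $r$ letters with *at least* $r$ ergodic measures isomorphic to the Haar measure. Cortez and Gómez [CG24] transferred the invariant measures of a given minimal extension of an odometer to an almost 1-1 extension. These results do not say which simplices occur. There is an obstruction: by Glasner and Weiss [GW97], property (T) allows only Bauer simplices.

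In this paper we settle the question for almost 1-1 extensions. In the statements below, $G$ is countably infinite and residually finite, $\overleftarrow G$ is any totally disconnected metric compactification of $G$, and $0<\varepsilon<1$. Simplices are non-empty and metrizable, and $\cong$ means affinely homeomorphic. The number $d$ is the density of the periodic positions of a Toeplitz subshift, so irregularity means $d<1$.

**Theorem 1.1.** *For every Bauer simplex $\Delta$ there is a Toeplitz subshift $X\subseteq\{0,1\}^G$ with maximal equicontinuous factor $\pi:X\to\overleftarrow G$ such that $d<\varepsilon$, $M_G(X)\cong\Delta$, and $\pi$ is a measure conjugacy for every ergodic measure of $X$.*

The main theorem of [Go23] is the case where $\Delta$ is a point. Finite-dimensional $\Delta$ give exactly $k$ ergodic measures with no amenability assumption. The next result shows how far Theorem 1.1 can be extended.

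**Theorem 1.2.** *If $\overleftarrow G$ is strongly ergodic, the conclusion of Theorem 1.1 holds only for Bauer simplices. Otherwise it also holds for some simplex that is not Bauer. It never holds for the Poulsen simplex.*

Without the requirement of measure conjugacy, the answer depends only on the group.

**Theorem 1.3.** *Let $\Delta$ be a Choquet simplex. There is a minimal Cantor almost 1-1 extension $X$ of $\overleftarrow G$ with $M_G(X)\cong\Delta$ if and only if $\Delta$ is Bauer or $G$ does not have property (T). If some $G$-odometer is not strongly ergodic, then for every $\Delta$ one can take for $X$ a Toeplitz subshift of $\{0,1\}^G$ with $d<\varepsilon$.*

**Corollary 1.4.** *If $G$ has an infinite amenable residually finite quotient (for example, if $G$ is a free group or a surface group), binary Toeplitz subshifts over $\overleftarrow G$ realize every Choquet simplex. If $G$ has property (T), they realize exactly the Bauer simplices.*

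For amenable $G$, Theorem 1.3 is the result of [CP14], here with two letters. One case is left open. If $G$ does not have property (T) but all its odometers are strongly ergodic, our systems for non-Bauer simplices use a Cantor alphabet, and we do not know whether a finite one suffices.

Section 2 collects the background. In Section 3 we turn a given system into a Toeplitz subshift without creating new measures. As in [FW89], [DL98] and [CG24], we insert pieces of the system along towers. The new point is to shape the towers with a Green function, so that their boundaries are invisible to invariant measures. Section 4 realizes all simplices over a base that is not strongly ergodic, and Section 5 builds such a base for every group without property (T). The main results are proved in Section 6.

## 2. Preliminaries

### 2.1. Topological dynamical systems

A *system* is a continuous action of $G$ on a compact metrizable space $X$. Measures are Borel probability measures unless stated otherwise, and $M_G(X)$ is the set of invariant ones. The shift on $A^G$ is $(gx)(h)=x(g^{-1}h)$. We fix finite symmetric sets $K_n\ni1_G$ increasing to $G$.

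We also fix a symmetric probability $p$ on $G$ with $p(s)>0$ for all $s$. For functions $h$ on a system and $\tau$ on $G$, put
$$Ph(x)=\sum_sp(s)h(s^{-1}x),\qquad P\tau(g)=\sum_sp(s)\tau(gs),\qquad P_N=\frac1N\sum_{k<N}P^k.$$
A measure $m$ is *stationary* if $\int Ph\,dm=\int h\,dm$ for all bounded Borel $h$. For an invariant measure, $P_Nh$ converges in $L^2$ to the projection of $h$ on the $G$-invariant functions. If $\tau:G\to[0,\infty]$ satisfies $P\tau\le\tau$, then
$$p(s)\tau(gs)\le\tau(g),\qquad p(s)\tau(g)\le\tau(gs).\tag{2.1}$$
In particular, such a $\tau$ is finite everywhere or infinite everywhere.

### 2.2. $G$-odometers and Toeplitz subshifts

A *$G$-odometer* is an inverse limit $\varprojlim G/\Gamma_r$ along a decreasing sequence of normal subgroups of finite index. Its Haar measure is its only stationary measure, by the maximum principle on each $G/\Gamma_r$.

We write $Y=\overleftarrow G$. It is a $G$-odometer with $\Gamma_0=G$ and $\bigcap\Gamma_r=\{1_G\}$ [CCG23, Lemma 2.1]. Let $\nu$ be its Haar measure and $Y_r$ the closure of $\Gamma_r$. The cosets of $Y_r$ are the *$r$-cylinders*. The factor map from any extension to $Y$ is denoted by $\pi$. An invariant measure is a *graph* if it is the image of $\nu$ under a measurable section of $\pi$, that is, if $\pi$ is a measure conjugacy for it.

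An array $x\in\{0,1\}^G$ is *Toeplitz* if each $g$ has a finite index subgroup $\Gamma$ with $x$ constant on $\Gamma g$. A minimal almost 1-1 extension of $Y$ has $Y$ as its maximal equicontinuous factor. For a Toeplitz subshift over $Y$, the density of periodic positions is
$$d=\nu\{y: x(1_G)\text{ is constant on }\pi^{-1}(y)\}.$$

Suppose that $G$ is amenable. By [CP14, Lemma 5], after passing to a subsequence of $(\Gamma_r)$, there are fundamental domains $D_r$ of $G/\Gamma_r$ such that
$$D_0=\{1_G\},\qquad D_{r+1}=(D_{r+1}\cap\Gamma_r)D_r,\qquad |D_rs\,\triangle\, D_r|/|D_r|\to0\quad(s\in G).$$
The *$r$-tiles of $y\in Y$* are the sets $hD_r$ with $h^{-1}y\in Y_r$. They partition $G$ and depend only on $yY_r$. Each $(r+1)$-tile is a union of $r$-tiles. By the Følner property, for $\nu$-almost every $y$, each finite subset of $G$ lies in a single $r$-tile of $y$ for all large $r$.

### 2.3. Simplices and strong ergodicity

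A simplex is *Bauer* if its extreme points form a closed set $E$; it is then the space of measures on $E$. It is *Poulsen* if it is not a point and its extreme points are dense. An ergodic action with measure $\omega$ is *strongly ergodic* if $\omega(E_k\triangle sE_k)\to0$ for all $s$ implies $\omega(E_k)(1-\omega(E_k))\to0$. We use three known results.

* **(F1)** [GW97] If $G$ has property (T), every non-empty $M_G(X)$ is a Bauer simplex.
* **(F2)** [CW80] If $G$ does not have property (T), it has an ergodic probability-preserving action that is not strongly ergodic.
* **(F3)** [LL71, corollary to Theorem 5.2] Every infinite-dimensional metrizable Choquet simplex is an inverse limit $\varprojlim(\Delta_n,R_n)$. Here $\Delta_n$ is the set of probability vectors on $\{1,\dots,n\}$ and $R_n:\Delta_{n+1}\to\Delta_n$ is an affine surjection.

After relabelling the vertices $e_1,e_2,\dots$, we may assume in (F3) that $R_ne_i=e_i$ for $i\le n$. The following fact is standard (see [JS87]).

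**Lemma 2.1.** *Let $(W,\omega)$ be ergodic but not strongly ergodic. Given $q\ge1$, a finite $K\subseteq G$ and $\delta>0$, there is a measurable $a:W\to\{1,\dots,q\}$ such that*
$$|\omega(a=j)-1/q|<\delta\quad(j\le q),\qquad\omega\{w:a(s^{-1}w)\ne a(w)\}<\delta\quad(s\in K).$$
*If $W$ is a zero-dimensional system, $a$ can be chosen continuous.*

*Proof.* Take asymptotically invariant sets $E_k$ with $\omega(E_k)\to t\in(0,1)$. Every weak limit point of $1_{E_k}$ is invariant, so $1_{E_k}\to t$ weakly. Hence many terms with widely spaced large indices are nearly independent. They generate a nearly invariant partition with arbitrarily small atoms. Group these atoms into $q$ classes. In the zero-dimensional case, approximate the classes by clopen sets. ∎

## 3. Toeplitz subshifts with prescribed invariant measures

Let $A$ be $\{0,1\}$ or $\{0,1\}^{\mathbb N}$, with zero letter $0$. Given $C\subseteq Y$ and $f:Y\setminus C\to A$, let $H(y)=\{g:g^{-1}y\in C\}$. Define an equivariant self-map of $Y\times A^G$ by
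$$\Psi(y,z)=(y,x),\qquad x(g)=\begin{cases}z(g)&g\in H(y),\\ f(g^{-1}y)&g\notin H(y).\end{cases}$$

**Proposition 3.1.** *There is a closed set $C\subseteq Y$ with $\nu(C)>1-\varepsilon$ and the following property. For every closed invariant $Z\subseteq Y\times A^G$ containing $Y\times\{0^G\}$, there are a Borel map $f$ and a minimal system $X\subseteq Y\times A^G$, almost 1-1 over $Y$, such that:*

(a) *$\Psi(y,z)\in X$ for all $(y,z)\in Z$, except possibly for $y$ in one orbit;*

(b) *every $\mu\in M_G(X)$ is carried by $\Psi(Z)$;*

(c) *if $A=\{0,1\}$, the second coordinate is a conjugacy from $X$ onto a Toeplitz subshift with $d=1-\nu(C)$.*

### 3.1. Construction of $C$

We build integers $0=r_0<r_1<\cdots$ and sets $\emptyset=U_0\subseteq U_1\subseteq\cdots$, where $U_n$ is a union of $r_n$-cylinders.

At step $n$, choose finitely many *marked points* $b\in Y$ in pairwise distinct orbits, with $2^{n|K_n|}$ of them in each $r_{n-1}$-cylinder. For each $b$ we specify below finite sets $K_n\subseteq Q_b\subseteq F_b$. Then take $r_n$ so large that the cylinders $s^{-1}bY_{r_n}$, for $b$ marked and $s\in F_b$, are pairwise disjoint and their union $T_n$ satisfies
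$$\nu(T_n)<4^{-n}\varepsilon\,\nu(Y_{r_{n-1}}).\tag{3.1}$$

**Amenable case.** Let $Q_b=F_b$ be the union of the $r_{n-1}$-tiles of $b$ that meet $K_n$. Put $U_n=U_{n-1}\cup T_n$.

**Non-amenable case.** By Kesten's theorem [Ke59], $\|P\|<1$ on $\ell^2(G)$. Fix $\lambda$ with $\|P\|<\lambda<1$ and consider the Green function
$$u=\sum_{k\ge0}\lambda^{-k}P^k\delta_{1_G}\in\ell^2(G).$$
It is positive, vanishes at infinity, and satisfies $Pu\le\lambda u$.

Put $t_n=2/\min_{K_n}p$. Choose $c_n$ so that the finitely supported function $w_n=(c_nu-2^{-n})_+$ is at least $t_n$ on $K_n$. Note that $Pw_n\le\lambda w_n+2^{-n}$. For all marked $b$ of step $n$, let $Q_b=\{w_n\ge t_n\}$, and let $F_b$ be a finite set containing the support of $w_n$ with $\sum_{s\notin F_b}Pw_n(s)<2^{-n}$.

Define $\beta_n:Y\to[0,\infty)$ to be $w_n(s)$ on $s^{-1}bY_{r_n}$ for $s\in F_b$, and $0$ outside $T_n$. Then $P\beta_n(y)$ is the sum of $Pw_n(s)$ over the pairs $(b,s)$ with $sy\in bY_{r_n}$. Each $s$ occurs in at most one such pair, and at most one pair has $s\in F_b$. Therefore
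$$P\beta_n\le\lambda\beta_n+2^{1-n}.\tag{3.2}$$
Put $\sigma_n=\beta_1+\dots+\beta_n$ and $U_n=\{\sigma_n\ge1\}$.

In both cases, $U_n\subseteq U_{n-1}\cup T_n$, and $U_n$ contains $s^{-1}bY_{r_n}$ for $s\in Q_b$. So $U=\bigcup U_n$ is open and dense. Let $C=Y\setminus U$. By (3.1), $\nu(C)>1-\varepsilon$ and $\nu(U\setminus U_n)<\nu(Y_{r_n})$. Thus every cylinder that meets $C$ meets it in positive measure.

### 3.2. Construction of $X$

Let $Z$ be given. Call two letters *$n$-close* if their first $n$ bits agree. To each marked point $b$ of step $n$ attach $z_b\in A^G$ such that $(b',z_b)\in Z$ for some $b'\in bY_{r_{n-1}}$. There are enough marked points to ensure the following: for every $(y,z)\in Z$, some marked $b\in yY_{r_{n-1}}$ has $z_b$ $n$-close to $z$ throughout $K_n$.

On $U_n\setminus U_{n-1}$, let $f=z_b(s)$ on $s^{-1}bY_{r_n}$ for $s\in Q_b$, and $f=0$ elsewhere. Then $f$ is constant on each $r_n$-cylinder contained in $U_n$.

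For $y$ in the residual set $Y^\circ=\{y:Gy\subseteq U\}$, put $x_y(g)=f(g^{-1}y)$. Let $X$ be the closure of $\{(y,x_y):y\in Y^\circ\}$. Every $(y,x)\in X$ satisfies $x(g)=f(g^{-1}y)$ for $g\notin H(y)$, so the fibres over $Y^\circ$ are singletons. A non-empty closed invariant subset of $X$ projects onto $Y$, hence contains all these singletons. So $X$ is minimal.

*Proof of (a).* Let $(y,z)\in Z$ and let $K\subseteq G$ be finite. Take $n$ large, with $K\subseteq K_n$ and $K^{-1}y\cap U\subseteq U_{n-1}$. Choose $b$ as above and $y'\in Y^\circ\cap bY_{r_n}$. Then $x_{y'}(g)=f(g^{-1}y)$ for $g\in K\setminus H(y)$, and $x_{y'}(g)=z_b(g)$ for $g\in K\cap H(y)$. Hence $\Psi(y,z)$ is a limit of points $(y',x_{y'})$. ∎

*Proof of (b) for amenable $G$.* Let $y$ be such that each finite set lies in one $r$-tile of $y$ for large $r$. Let $(y,x)=\lim_j(y_j,x_{y_j})$. Fix a finite $K$ that meets $H(y)$. Take $l$ so large that $K$ lies in one $r_l$-tile and $K^{-1}y\cap U\subseteq U_l$. Take $j$ so large that $y_j\in yY_{r_l}$.

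Let $n>l$ be least such that $T_n$ meets $K^{-1}y_j$. Then $K$ meets some $hQ_b$ with $h^{-1}y_j\in bY_{r_n}$. This set is a union of $r_l$-tiles of $y$, so it contains $K$. By the minimality of $n$, we have $x_{y_j}=hz_b$ on $K\cap H(y)$. Moreover $(hb',hz_b)\in Z$ and $hb'\in yY_{r_l}$.

Letting $j$, $l$ and $K$ grow, compactness gives $(y,x)\in\Psi(Z)$. This holds for $\nu$-almost every $y$, which proves (b). ∎

In the non-amenable case, put $\sigma=\sum_n\beta_n$. By (3.1), for almost every $y$ each point of $Gy$ lies in only finitely many $T_n$. Call such $y$ *typical*. For typical $y$, we have $g\in H(y)$ if and only if $\sigma(g^{-1}y)<1$.

**Lemma 3.2.** *Let $(y,x)\in X$ with $y$ typical. There are $(y,z)\in Z$ and $\tau:G\to[0,\infty)$ with $P\tau\le\lambda\tau$ such that $x(g)=z(g)$ whenever $\sigma(g^{-1}y)+\tau(g)<1$.*

*Proof.* If $x$ vanishes on $H(y)$, take $z=0^G$ and $\tau=0$. Otherwise fix $g_0\in H(y)$ with $x(g_0)\neq0$, and write $(y,x)=\lim_j(y_j,x_{y_j})$.

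For large $j$ we have $x_{y_j}(g_0)\ne0$. So there are a step $n_j$, a marked point $b_j$ of that step and $h_j\in G$ such that
$$g_0^{-1}y_j\notin U_{n_j-1},\qquad h_j^{-1}y_j\in b_jY_{r_{n_j}},\qquad h_j^{-1}g_0\in Q_{b_j}.$$
Since $g_0^{-1}y\notin U$, we have $n_j\to\infty$. Passing to a subsequence, we may assume that $h_jz_{b_j}\to z'$ and that, for every $g$,
$$\sigma_{n_j-1}(g^{-1}y_j)\to\sigma(g^{-1}y)+\tau'(g),\qquad c_{n_j}u(h_j^{-1}g)/t_{n_j}\to\psi(g).$$
Here $(y,z')\in Z$, and $\tau'$ and $\psi$ take values in $[0,\infty]$.

Fatou's lemma gives $P\psi\le\lambda\psi$. For fixed $k$, the sums $\sum_{k<l<n_j}\beta_l(g^{-1}y_j)$ converge to
$$\tau_k(g)=\tau'(g)+(\sigma-\sigma_k)(g^{-1}y).$$
By (3.2) and Fatou's lemma, $P\tau'\le P\tau_k\le\lambda\tau_k+2^{1-k}$. Letting $k\to\infty$ gives $P\tau'\le\lambda\tau'$. Since $\tau'(g_0)\le1$, the function $\tau'$ is finite.

Suppose that $\sigma(g^{-1}y)+\tau'(g)<1$. For large $j$ we then have $g^{-1}y_j\notin U_{n_j-1}$. Also $g_0^{-1}g\in K_{n_j}$, so (2.1) and the choice of $t_{n_j}$ give $w_{n_j}(h_j^{-1}g)\ge1$. Thus $g^{-1}y_j\in U_{n_j}$. It follows that $x_{y_j}(g)$ equals $(h_jz_{b_j})(g)$ if $h_j^{-1}g\in Q_{b_j}$, and equals $0$ otherwise.

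If $\psi\equiv\infty$, the first alternative holds for large $j$, and we take $z=z'$ and $\tau=\tau'$. If $\psi$ is finite, the second alternative holds for large $j$ whenever $\psi(g)<1$. We then take $z=0^G$ and $\tau=\tau'+\psi$. ∎

*Proof of (b) for non-amenable $G$.* Fix a finite $K$ and $\delta>0$. Let $L$ be the Borel set of $(y,x)\in X$ such that $x$ agrees on $K\cap H(y)$ with some $z$ satisfying $(y,z)\in Z$. Let
$$E_\delta=\{y:1-\delta\le\sigma(s^{-1}y)<1\text{ for some }s\in K\}.$$

Take $(y,x)$ and $\tau$ as in Lemma 3.2. If $g^{-1}(y,x)\notin L$, then either $g^{-1}y\in E_\delta$ or $\tau(gs)>\delta$ for some $s\in K$. In the second case, $\tau(g)>\delta\min_Kp$ by (2.1). Since $P^N\tau\le\lambda^N\tau$, Markov's inequality gives
$$P^N1_{X\setminus L}(y,x)\le P^N1_{E_\delta}(y)+\frac{\lambda^N\tau(1_G)}{\delta\min_Kp}.$$
So the bounded functions $P^N1_{X\setminus L}-P^N1_{E_\delta}$ have non-positive upper limit at every point over a typical $y$. Integrating against $\mu\in M_G(X)$ gives $\mu(X\setminus L)\le\nu(E_\delta)$.

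Now $\nu(E_\delta)\to0$ as $\delta\to0$, so $\mu(L)=1$. By compactness, the intersection of the sets $L$ over all $K$ is contained in $\Psi(Z)$. ∎

*Proof of (c).* We make two adjustments.

First, enlarge $Z$ by all pairs $(y,z)$ in which $z$ contains a single $1$. The new points of $\Psi(Z)$ have exactly one $g\in H(y)$ with $x(g)=1$. Sorting them by $g$ gives infinitely many disjoint translates of one set, so they are null for every invariant measure. Hence (b) still holds for the original $Z$.

Second, choose a cylinder $O\subseteq U_1$ and $y_*\in O$. Redefine $f$ on $O\setminus\{y_*\}$ to be locally constant and to take both values in every neighbourhood of $y_*$. Define $X$ as before, using $Y^\circ\setminus Gy_*$. Over $y\notin Gy_*$, the only effect on the fibre is to insert the new values of $f$. So (a) and (b) persist.

Let $C'$ be the closed set of $y$ over which $x(1_G)$ takes both values. It is contained in $C\cup\{y_*\}$ and contains $y_*$. By (a) and the first adjustment, it contains $C\setminus Gy_*$, which is dense in $C$. So $C'=C\cup\{y_*\}$, and $y_*$ is its only isolated point.

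Suppose that $(y,x)$ and $(yk,x)$ both lie in $X$, where $k\in Y$. Right translation by $k$ commutes with $G$, so by minimality it preserves $X$. It therefore preserves $C'$ and fixes $y_*$, whence $k$ is the identity. Thus the second coordinate is injective on $X$. The arrays $x_y$ are Toeplitz, and $d=1-\nu(C')=1-\nu(C)$. ∎

**Remark 3.3.** By Lusin's theorem, $\Psi$ is continuous on $Y'\times A^G$ for compact sets $Y'\subseteq Y$ of measure arbitrarily close to $1$. Hence $m\mapsto\Psi_*m$ is continuous on the measures with $Y$-marginal $\nu$.

### 3.3. Binary coding

Let $C$ be given by Proposition 3.1 for $A=\{0,1\}$. Embed $Y$ in $\mathbb R$ and let $\varphi:Y\to[0,1]$ be the distribution function of $\nu(\cdot\mid C)$. It is continuous and sends $\nu(\cdot\mid C)$ to Lebesgue measure. For $j\ge1$, put
$$B_j=\{y\in C:2^{-j}<\varphi(y)<2^{1-j}\}.$$

**Proposition 3.4.** *Let $V$ be an extension of $Y$ and let $h_j:V\to[0,1]$, $j\ge1$, be continuous. Assume that:*

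(i) *every stationary measure on $V$ is invariant;*

(ii) *over each $y\in Y$ there is a point on whose orbit all the $h_j$ vanish;*

(iii) *the sets $\{v:\pi v\in C,\ \varphi(\pi v)=2^{-j}(1+h_j(v))\}$ are null for every $m\in M_G(V)$.*

*Then there are a Toeplitz subshift $X$ over $Y$ as in Proposition 3.1(c) and a Borel equivariant map $\Theta:V\to Y\times\{0,1\}^G$ over $Y$ such that $\Theta_*:M_G(V)\to M_G(X)$ is a continuous affine surjection. For $\pi v\in B_j$, the letter of $\Theta(v)$ at $1_G$ is $1$ if and only if $\varphi(\pi v)<2^{-j}(1+h_j(v))$.*

*Proof.* Let $\zeta(v)=1$ if $2^{-j}<\varphi(\pi v)<2^{-j}(1+h_j(v))$ for some $j$, and $\zeta(v)=0$ otherwise. Put $z_v(g)=\zeta(g^{-1}v)$. Let $V^+$ be the closure of $\{(v,z_v):v\in V\}$, and let $Z$ be its image in $Y\times\{0,1\}^G$. By (ii), Proposition 3.1 applies to $Z$. Define
$$\Theta(v)=\Psi(\pi v,z_v),\qquad\Psi^+(v,z)=\Psi(\pi v,z).$$

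By (iii), the discontinuities of $\zeta$ lying over $C$ form a null set for each $m\in M_G(V)$. Therefore
$$\Psi^+_*m^+=\Theta_*m\quad\text{for every measure }m^+\text{ on }V^+\text{ that projects to }m\in M_G(V).\tag{3.3}$$
By (a), $\Theta_*m\in M_G(X)$. The projection $M_G(V^+)\to M_G(V)$ is a continuous surjection of compact spaces. So (3.3) and Remark 3.3 show that $\Theta_*$ is continuous.

Let $\mu\in M_G(X)$. By (b) and measurable selection, $\mu=\Psi^+_*m^+$ for some measure $m^+$ on $V^+$. The averages of $m^+$ under $P_N$ also have image $\mu$. By Remark 3.3 so does any limit point of these averages, and such a limit point is stationary. Its projection to $V$ is invariant by (i). Now (3.3) shows that $\mu$ is in the range of $\Theta_*$. ∎

## 4. Choquet simplices over a base that is not strongly ergodic

Let $W$ be a zero-dimensional system with an ergodic measure $\omega$ that is not strongly ergodic. A measure on an extension $V$ of $W$ is *admissible* if it is stationary and projects to $\omega$. We regard functions and subsets of $W$ as defined on $V$.

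**Lemma 4.1.** *Let $h$ be a bounded Borel function on $W$ and $\delta>0$. There are a finite $K\subseteq G$ and $\delta'>0$ with the following property. If $m$ is admissible on any extension $V$, and a Borel function $\psi:V\to[0,1]$ satisfies $\int|\psi(s^{-1}v)-\psi(v)|\,dm<\delta'$ for $s\in K$, then*
$$\Big|\int h\psi\,dm-\int h\,d\omega\int\psi\,dm\Big|<\delta.$$

*Proof.* Choose $N$ with $\|P_Nh-\int h\,d\omega\|_{L^1(\omega)}<\delta/2$. By stationarity, $\int h\psi\,dm=\int P_N(h\psi)\,dm$. If $K$ carries enough of the weight of $P_N$ and $\delta'$ is small, this is within $\delta/2$ of $\int\psi\,P_Nh\,dm$. ∎

Let $\Delta=\varprojlim(\Delta_n,R_n)$ be as in (F3); such presentations are also the starting point of [GJ00] and [CP14]. Let $\bar e_i\in\Delta$ be the point with coordinates $e_i$ for all $n\ge i$. The convex hull of the $\bar e_i$ is dense in $\Delta$.

The *parameters of level $n$* are an integer $q_n$, a continuous map $a_n:W\to\{1,\dots,q_n\}$, and a finitely supported probability $\rho_n$ on $G$. Let $V$ be the set of all $(w,(\ell_n)_{n\ge1})$ with $w\in W$ and $\ell_n\in\{1,\dots,n\}^G$ such that, for all $n$ and $g$,
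$$\ell_n(g)=\min\Big\{i:\sum_{k\le i}\theta_n(g)_k\ge\frac{a_n(g^{-1}w)}{q_n}\Big\},\quad\text{where }\ \theta_n(g)=R_n\Big(\sum_s\rho_n(s)\,e_{\ell_{n+1}(gs)}\Big).\tag{4.1}$$
This is a zero-dimensional system. For $v\in V$, we write $\ell_n(v)$ and $\theta_n(v)$ for the values at $1_G$.

For each $i$ and $w$ there is a unique $s_i(w)\in V$ over $w$ with $\ell_n\equiv i$ for all $n\ge i$. The section $s_i$ is continuous and equivariant. Put $\mu_i=(s_i)_*\omega$.

**Lemma 4.2.** *Given $n$, a finite $K$ and $\delta\in(0,1)$, the parameters of level $n$ can be chosen so that the following hold, whatever the other parameters are.*

(a) *For $i\le n+1$, the law of $\ell_n$ under $\mu_i$ is within $\delta$ of $R_ne_i$ in $\ell^1$.*

(b) *For every admissible $m$ and $s\in K$, we have $m\{v:\ell_n(s^{-1}v)\ne\ell_n(v)\}<\delta$.*

*Proof.* Take $q=q_n>20n/\delta$. Take $a_n$ from Lemma 2.1 with tolerance $q^{-2}$. Under $\mu_i$ we have $\theta_n\equiv R_ne_i$, so (a) follows from (4.1).

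Given $\eta>0$, choose $\rho_n$ with $\|p*\rho_n-\rho_n\|_1<\eta$, by truncating a Cesàro average of the convolution powers of $p$. Then $|P\theta_n-\theta_n|\le\eta$ everywhere, in the Euclidean norm. For stationary $m$ this gives
$$\sum_sp(s)\int|\theta_n(s^{-1}v)-\theta_n(v)|^2\,dm=-2\int\langle\theta_n,P\theta_n-\theta_n\rangle\,dm\le2\eta.\tag{4.2}$$

Put $S_i=q\sum_{k\le i}(\theta_n)_k$ and $\psi_{i,j}=\min\{1,(2-|j-S_i|)_+\}$. The $\psi_{i,j}$ are Lipschitz functions of $\theta_n$, and $\sum_j\psi_{i,j}\le4$. For small $\eta$, (4.2) and Lemma 4.1 give, for all admissible $m$,
$$m\{|a_n-S_i|\le1\}\le\sum_j\int1_{\{a_n=j\}}\psi_{i,j}\,dm<9/q.$$

If $\ell_n(s^{-1}v)\ne\ell_n(v)$, then one of three events occurs:

* $a_n$ takes different values at the two points;
* some $S_i$ differs by at least $1$ at the two points;
* $|a_n-S_i|\le1$ at $v$ for some $i$.

For $s\in K$ and small $\eta$, their measures are less than $\delta/4$, $\delta/4$ and $9n/q<\delta/2$, respectively. ∎

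**Proposition 4.3.** *Let $B_{n,i}\subseteq W$, $i\le n$, be Borel sets of positive measure. The parameters can be chosen so that every admissible measure on $V$ is invariant, and there is an affine homeomorphism $\Lambda$ from the admissible measures onto $\Delta$ with $\Lambda(\mu_i)=\bar e_i$ and*
$$\lim_{n\to\infty}\sum_{i\le n}\big|m(\ell_n=i\mid B_{n,i})-\Lambda(m)_n(i)\big|=0\quad\text{for all admissible }m.\tag{4.3}$$

*Proof.* Fix increasing finite sets $\mathcal H_n$ of locally constant functions on $W\times\prod_k\{1,\dots,k\}^G$ whose union spans a dense subspace of the continuous functions. We require that the functions in $\mathcal H_n$ depend only on $w,\ell_1,\dots,\ell_{n-1}$, and include the indicators of the sets $\{\ell_{n-1}(1_G)=i\}$. Let $x_n(m)\in\Delta_n$ be the law of $\ell_n$ under $m$.

Suppose that the parameters of the levels below $n$ are chosen. By (4.1), each $h\in\mathcal H_n$ is, on $V$, a function of $w$ and of the restriction of $\ell_n$ to a finite set. Where $\ell_n\equiv i$ on that set, $h(v)=h(s_i(w))$. Apply Lemma 4.1 to the functions $h\circ s_i$ and $1_{B_{n,i}}$, with $\psi=1_{\{\ell_n=i\}}$. By Lemma 4.2, we can choose level $n$ so that every admissible $m$ satisfies
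$$\Big|\int h\,dm-\sum_{i\le n}x_n(m)_i\int h\,d\mu_i\Big|<\frac{2^{-n}}n\quad(h\in\mathcal H_n),\tag{4.4}$$
$$\sum_{i\le n}\big|m(\ell_n=i\mid B_{n,i})-x_n(m)_i\big|<2^{-n},\tag{4.5}$$
and so that $\|x_n(\mu_i)-R_ne_i\|_1<2^{-n}$ for $i\le n+1$.

The last inequality and (4.4) at level $n+1$ give $\|x_n(m)-R_nx_{n+1}(m)\|_1<2^{1-n}$. The maps $R_n$ do not increase $\ell^1$ distances. So the limit
$$\Lambda(m)_n=\lim_{k\to\infty}R_n\cdots R_{k-1}x_k(m)$$
exists uniformly in $m$, and is within $2^{2-n}$ of $x_n(m)$. This defines a continuous affine map into $\Delta$, and (4.5) gives (4.3).

By (4.4), $m=\lim_n\sum_i\Lambda(m)_n(i)\mu_i$. Hence $m$ is invariant and $\Lambda$ is injective. Finally, the range of $\Lambda$ is compact and convex, and contains every $\bar e_i=\Lambda(\mu_i)$. So $\Lambda$ is onto. ∎

## 5. Uniquely ergodic extensions for groups without property (T)

Unique ergodicity does not come for free from (F2). We obtain it in this section by minimizing an energy.

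**Proposition 5.1.** *If $G$ does not have property (T), then $Y$ has a zero-dimensional uniquely ergodic extension that is not strongly ergodic.*

Let $\Omega=Y\times(\{0,1\}^{\mathbb N})^G$. For $(y,x)\in\Omega$, let $x^n\in\{0,1\}^G$ be the $n$-th layer of $x$. Call $F\in C(\Omega)$ *summable* if $F=\sum_j\Phi_j$, where each $\Phi_j$ is continuous and depends only on $y$ and $x|_{L_j}$, with $1_G\in L_j\subseteq G$ finite and $\sum_j|L_j|\,\|\Phi_j\|_\infty<\infty$. The genericity argument in the next proof is standard in ergodic optimization (see [Je06]).

**Lemma 5.2.** *There is a summable $F$ whose integral has a unique minimizer $\mu$ in $M_G(\Omega)$, and $\mu$ is not strongly ergodic.*

*Proof.* For a finitely supported probability $\rho$ on $G$, consider the function on $\{0,1\}^G$
$$F_n(\xi)=n\sum_{s\in K_n}|\xi(s)-\xi(1_G)|+\Big(\sum_s\rho(s)(2\xi(s)-1)\Big)^2.$$
By (F2), Lemma 2.1 with $q=2$, and the mean ergodic theorem, we can choose an ergodic measure $m_n$ and then $\rho$ so that $\int F_n\,dm_n<1/5$. If an invariant measure satisfies $\int F_n<1/2$, then the set $\{\xi(1_G)=1\}$ has measure in $(1/8,7/8)$. It also differs from each of its $K_n$-translates by measure less than $1/n$.

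Let $(f_k)$ be locally constant functions spanning a dense subspace of $C(\Omega)$. Each depends on finitely many layers. Choose $\gamma_n>0$, and then $\delta_k>0$, so small that
$$F_c(y,x)=\sum_n\gamma_nF_n(x^n)+\sum_kc_kf_k(y,x)$$
is summable whenever $|c_k|\le\delta_k$ for all $k$. We also require, for each $n$, that the sum of $\delta_k\|f_k\|_\infty$ over those $f_k$ that depend on $x^n$ is less than $\gamma_n/8$.

The minimum of $\int F_c$ over $M_G(\Omega)$ is a continuous concave function of $c$. By Fubini's theorem, all its partial derivatives exist at almost every $c$. At such a $c$, all minimizers give the same integral to each $f_k$. So the minimizer $\mu$ is unique. Put $F=F_c$.

Replace the layer $x^n$ by an independent sample of $m_n$. By minimality,
$$0\le\gamma_n\Big(\frac15-\int F_n(x^n)\,d\mu\Big)+\frac{\gamma_n}4.$$
Hence $\int F_n(x^n)\,d\mu<1/2$ for all $n$, and $\mu$ is not strongly ergodic. ∎

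Fix $F$ and $\mu$ as above, and put $\alpha=\int F\,d\mu$.

**Lemma 5.3.** *For each $\delta>0$ there is a symmetric $\kappa:G\to(0,\infty)$ with $\sum_s\kappa(s)<\infty$ such that, for every measure-preserving extension $(T,m)$ of $(\Omega,\mu)$ and every measurable $D\subseteq T$,*
$$\int_D(F-\alpha)\,dm\le\delta\,m(D)+\sum_s\kappa(s)\,m(D\setminus sD).$$

*Proof.* Note that $m(D\triangle sD)=2m(D\setminus sD)=2m(D\setminus s^{-1}D)$. Choose $r$ so that $F$ changes by less than $\delta$ when $y$ moves within an $r$-cylinder. Let $(y,x)$ be the image of $t\in T$. Join $T$ with a second copy $(y',x')$ of $(\Omega,\mu)$, relatively independently over the finite factor $Y/Y_r$.

Put $x''(g)=x'(g)$ if $g^{-1}t\in D$, and $x''(g)=x(g)$ otherwise. The law of $(y,x'')$ is invariant, so $\int F(y,x'')\ge\alpha$. Outside $\bigcup_{s\in L_j}(D\triangle sD)$, the value $\Phi_j(y,x'')$ equals $\Phi_j(y,x')$ on $D$ and $\Phi_j(y,x)$ off $D$. Therefore
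$$\int_DF(y,x)\le\int_DF(y,x')+4\sum_j\|\Phi_j\|_\infty\sum_{s\in L_j}m(D\setminus sD).$$

Let $\bar F$ be the conditional expectation of $F$ on $Y/Y_r$. Then
$$\int_DF(y,x')\le\delta\,m(D)+\int_D\bar F(y)\,dm.$$
If $S$ is a transversal of $\Gamma_r$, then $\alpha=|S|^{-1}\sum_{s\in S}\bar F(s^{-1}y)$ for every $y$. Hence
$$\int_D(\bar F-\alpha)\,dm\le2\|F\|_\infty|S|^{-1}\sum_{s\in S}m(D\setminus sD).$$
Collect the coefficients and enlarge them to a symmetric positive summable function. ∎

*Proof of Proposition 5.1.* For $k\ge1$, take $\kappa$ from Lemma 5.3 with $\delta=1/k$, and put $f=F-\alpha-2/k$. We suppress $k$ from the notation. On any measure-preserving extension of $\mu$,
$$\int_Df\,dm\le-\frac{m(D)}k+\sum_s\kappa(s)\,m(D\setminus sD).\tag{5.1}$$

A *$k$-certificate* for $z\in\Omega$ consists of $u:G\to[0,\infty]$ and an antisymmetric $J:G\times G\to[-1,1]$ satisfying two conditions:

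* $J(g,h)=\tanh(u(g)-u(h))$, unless $u(g)=u(h)=\infty$;
* $f(g^{-1}z)\le\sum_s\kappa(s)J(g,gs)$ for every $g$, with equality if $u(g)>0$.

These conditions are closed and shift-invariant. So the points of $\Omega$, equipped with one $k$-certificate for each $k$, form a system $W$.

On $W$, write $u$ for $u(1_G)$, $J_s$ for $J(1_G,s)$, and $\operatorname{div}J=\sum_s\kappa(s)J_s$. For any invariant measure $m$ on $W$ or on an extension of $W$, antisymmetry cancels the terms inside $D$ and gives
$$\int_D\operatorname{div}J\,dm=\sum_s\kappa(s)\int_{D\setminus sD}J_s\,dm.\tag{5.2}$$

**Step 1: existence of an invariant measure.** For $\eta>0$, let $u_\eta$ minimize, over non-negative $u\in L^2(\mu)$, the continuous, convex and coercive functional
$$\mathcal E(u)=\int\Big(\frac12\sum_s\kappa(s)\log\cosh\big(u(z)-u(s^{-1}z)\big)+\frac\eta2u^2-fu\Big)d\mu.$$
Put $J_s(z)=\tanh(u_\eta(z)-u_\eta(s^{-1}z))$. The first-order conditions say that $f-\eta u_\eta\le\operatorname{div}J$, with equality where $u_\eta>0$.

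Integrating (5.1) over the superlevel sets of $u_\eta$ gives
$$\int fu_\eta\,d\mu\le\frac12\sum_s\kappa(s)\int|u_\eta(z)-u_\eta(s^{-1}z)|\,d\mu.$$
Since $\log\cosh t\ge|t|-1$ and $\mathcal E(u_\eta)\le\mathcal E(0)=0$, we obtain $\eta\|u_\eta\|_2^2\le\sum_s\kappa(s)$. Thus $\eta u_\eta\to0$ in $L^2$ as $\eta\to0$.

Read $u_\eta$ and $J$ along orbits, for all $k$ at once, and take a limit point of the resulting invariant joint laws. The continuous functions $(f-\operatorname{div}J)_+$ and $\min(1,u)\,|f-\operatorname{div}J|$ have integral zero for the limit. So the limit is carried by $W$.

**Step 2: uniqueness.** Let $m\in M_G(W)$. By (5.2) with $D=W$, we have $\int F\,dm\le\alpha+2/k$ for all $k$. So $m$ projects to $\mu$, and (5.1) applies.

On $D=\{u=\infty\}$ we have $f=\operatorname{div}J$, and $J_s=1$ on $D\setminus sD$. Comparing (5.1) with (5.2) gives $m(D)=0$.

Now join $m,m'\in M_G(W)$ relatively independently over $\mu$. Let $(u,J)$ and $(u',J')$ be the two $k$-certificates, and put $D=\{u>u'\}$. On $D$ we have
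$$\operatorname{div}J=f\le\operatorname{div}J',$$
while $J_s>J'_s$ almost everywhere on $D\setminus sD$. By (5.2), every $D\setminus sD$ is null. Then $\int_Df=\int_D\operatorname{div}J=0$, and (5.1) shows that $D$ is null. By symmetry, the certificates agree almost everywhere. So $m=m'$.

**Step 3: passage to dimension zero.** The unique measure $\omega$ of $W$ extends $\mu$, so it is not strongly ergodic. Choose a countable base $(O_j)$ of $W$ with $\omega$-null boundaries. Take the closure of the set of pairs $(w,(1_{O_j}(g^{-1}w))_{j,g})$, where the orbit of $w$ avoids all these boundaries.

In this closure the binary array determines $w$, so it is zero-dimensional. Its projection to $W$ is one-to-one over a set of full measure. Hence it is uniquely ergodic and measure conjugate to $(W,\omega)$. It maps onto $Y$ because $Y$ is minimal. ∎

## 6. Realization of the simplices

We start with the obstructions. Part (a) below adapts the argument of [GW97].

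**Proposition 6.1.** *Let $X$ be an extension of $Y$ with $M_G(X)\neq\emptyset$, all of whose ergodic measures are graphs.*

(a) *If $Y$ is strongly ergodic, then $M_G(X)$ is Bauer.*

(b) *$M_G(X)$ is not Poulsen.*

*Proof.* (a) Let $\mu_k\to\mu$ with $\mu_k$ ergodic. Suppose that an invariant set $B$ has measure $t=\mu(B)\in(0,1)$. Given $\delta>0$, take a continuous $h:X\to[0,1]$ with $\int|h-1_B|\,d\mu<\delta$. Under $\mu_k$, the function $h$ agrees almost everywhere with a function $h_k$ on $Y$. For any finite $K$ and all large $k$,
$$\Big|\int h_k\,d\nu-t\Big|<\delta,\qquad\int h_k(1-h_k)\,d\nu<\delta,\qquad\int|h_k(s^{-1}y)-h_k(y)|\,d\nu<2\delta\quad(s\in K).$$
As $\delta\to0$ and $K$ grows, the sets $\{h_k>1/2\}$ contradict strong ergodicity.

(b) Suppose that $M_G(X)$ is Poulsen. A non-ergodic measure $\mu_0$ is not a graph. So there is $h\in C(X)$ with $I(\mu_0)>0$, where
$$I(\mu)=\int h^2d\mu-\|T\mu\|_2^2,\qquad T\mu=\mathbb E_\mu[h\mid Y]\in L^2(\nu).$$
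The function $I$ vanishes on ergodic measures. The map $T$ is affine, and continuous for the weak topology of $L^2(\nu)$.

Let $(f_i)$ be dense in the unit ball of $C(X)$, and put
$$S(\mu)=\sum_i2^{-i}\Big(\inf_N\int(P_Nf_i)^2d\mu-\Big(\int f_i\,d\mu\Big)^2\Big).$$
This function is upper semicontinuous. Its $i$-th bracket is the variance of the mean of $f_i$ over the ergodic components of $\mu$. So $S$ vanishes exactly on the ergodic measures.

Given $\mu_n$, choose ergodic measures converging to it. By Mazur's lemma, there is a finite convex combination $\mu_{n+1}$ of arbitrarily late terms with $\|T\mu_{n+1}-T\mu_n\|_2$ arbitrarily small. The distance from $\mu_{n+1}$ to $\mu_n$, and the value $S(\mu_{n+1})$, are then also arbitrarily small.

We can thus arrange that $S(\mu_n)<1/n$ for $n\ge1$, that $(\mu_n)$ converges to a point $\mu$ of every open set $\{S<1/n\}$, and that $I(\mu)>I(\mu_0)/2$. Then $\mu$ is ergodic and $I(\mu)>0$, a contradiction. ∎

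*Proof of Theorem 1.1.* Let $E$ be the compact set of extreme points of $\Delta$. Let $V=Y\times E$, with the trivial action on $E$. Choose continuous functions $h_j:E\to[0,1]$ that separate points and all vanish at one fixed point of $E$.

Disintegration over $E$ shows that the stationary measures of $V$ are the products $\nu\times\xi$, where $\xi$ is a measure on $E$. So conditions (i) and (ii) of Proposition 3.4 hold, and (iii) follows from Fubini's theorem. Let $X$ and $\Theta$ be given by that proposition.

The measures $\mu_e=\Theta_*(\nu\times\delta_e)$ are graphs, hence ergodic. They are pairwise distinct, because
$$\mu_e\{(y,x):y\in B_j,\ x(1_G)=1\}=\nu(C)\,2^{-j}h_j(e).$$
The map $\xi\mapsto\int\mu_e\,d\xi(e)$ is a continuous affine surjection onto $M_G(X)$. By uniqueness of the ergodic decomposition it is injective, and the $\mu_e$ are all the ergodic measures. Finally, $d=1-\nu(C)<\varepsilon$. ∎

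*Proof of Theorem 1.3.* Necessity is (F1), and Bauer simplices are covered by Theorem 1.1. So let $\Delta$ be non-Bauer. It is then infinite-dimensional, and we write it as in (F3).

Suppose first that some $G$-odometer is not strongly ergodic. Intersecting its chain of subgroups with $(\Gamma_r)$, we obtain an odometer $W$ that extends $Y$ and is not strongly ergodic. Enumerate the pairs $(n,i)$ with $2\le i\le n$ by $j\ge1$. Let $B_{n,i}$ be the preimage in $W$ of the corresponding $B_j$, and let $B_{n,1}=W$. Take $V$ from Proposition 4.3, and put $h_j=1_{\{\ell_n=i\}}$.

Since $W$ has only one stationary measure, every stationary measure on $V$ is admissible, hence invariant. The section $s_1$ gives condition (ii) of Proposition 3.4. Condition (iii) holds because $h_j$ takes only two values. We obtain a binary Toeplitz subshift $X$ with $d<\varepsilon$ and a continuous affine surjection $\Theta_*:M_G(V)\to M_G(X)$.

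Under $\Theta_*m$, the conditional probability of $x(1_G)=1$ given $y\in B_j$ is $m(\ell_n=i\mid B_{n,i})$. By (4.3), these numbers determine $\Lambda(m)_n$ up to an $\ell^1$ error tending to $0$. Hence they determine $\Lambda(m)$. So $\Theta_*$ is injective and $M_G(X)\cong\Delta$.

Now assume only that $G$ does not have property (T). Take $W$ from Proposition 5.1 and $V$ from Proposition 4.3. Every invariant measure on $V$ is admissible, so $M_G(V)\cong\Delta$. Let $V_1=s_1(W)$. Choose a countable base $(O_j)$ of $V\setminus V_1$ consisting of clopen subsets of $V$, and put
$$\zeta=(1_{O_j})_j:V\to A=\{0,1\}^{\mathbb N}.$$
Then $\zeta$ is continuous, vanishes exactly on $V_1$, and is injective outside $V_1$. Apply Proposition 3.1 to the image $Z$ of the map $c(v)=(\pi v,(\zeta(g^{-1}v))_g)$, and put $\Theta=\Psi\circ c$. By Proposition 3.1(a) and Remark 3.3, $\Theta_*$ is a continuous affine map from $M_G(V)$ to $M_G(X)$.

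Restrict to the conull invariant set of $y$ with $H(y)\neq\emptyset$. There $\Theta$ is injective on $V\setminus V_1$, so it has a Borel equivariant inverse on the image of that set. This image is disjoint from $\Theta(V_1)$. The set $V_1$ carries only the invariant measure $\mu_1$. The set $\Theta(V_1)$ is a graph over $Y$, so it carries only $\Theta_*\mu_1$. Together with Proposition 3.1(b), this shows that $\Theta_*$ is bijective. Finally, $X$ is minimal, infinite and zero-dimensional, so it is a Cantor set. ∎

*Proof of Theorem 1.2.* The first and last assertions are Proposition 6.1. Suppose that $Y$ is not strongly ergodic. Define $\Delta$ by $R_ne_{n+1}=(e_1+e_2)/2$ for $n\ge2$. Every point of $\Delta$ is a unique countable convex combination of the $\bar e_i$. So these are its extreme points. They converge to $(\bar e_1+\bar e_2)/2$, and thus $\Delta$ is not Bauer.

Run the first construction in the proof of Theorem 1.3 with $W=Y$. The ergodic measures of $X$ are the measures $\Theta_*\mu_i=(\Theta\circ s_i)_*\nu$, and these are graphs. ∎

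*Proof of Corollary 1.4.* An infinite amenable residually finite quotient of $G$ has an infinite odometer, which is also a $G$-odometer. It is not strongly ergodic, since no non-atomic ergodic action of an amenable group is [Sc81]. So Theorem 1.3 applies. The second assertion follows from Theorem 1.1 and (F1). ∎
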